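\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Av}{\mathbb{E}_g}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hyp}{Hyp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The discrepancy of the discrete logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the graph of the discrete logarithm to a typical primitive root modulo $p$ has discrepancy of exact order $\sqrt p$.
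For such primitive roots, this removes the factor $\log^2p$ from Niederreiter's bound for linear congruential generators, and we also remove the factor $\log p$ from Korobov's bound for incomplete exponential sums.
We determine the limit laws, prove that all moments converge, and show that some primitive roots require the factors $(\log\log p)^2$ and $\log\log p$.
The main tool is an estimate for hypergeometric sums of large rank.
\end{abstract}

\subjclass[2020]{11L07, 11K38, 11K45, 11T24, 60F17}
\keywords{Primitive roots, Discrepancy, Gauss sums, Hypergeometric sums, Random Fourier series}

\maketitle

\section{Introduction}

Recall the P\'olya--Vinogradov inequality
$$\max_N\Bigl|\sum_{t\le N}\nu(t)\Bigr|\ll\sqrt p\,\log p$$
for a non-trivial Dirichlet character $\nu$ modulo a prime $p$.
Paley \cite{paley} showed that, when all moduli are allowed, the logarithm cannot be replaced by anything smaller than a double logarithm.
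Montgomery--Vaughan \cite{mv} showed that it can be dropped for most $\nu$: the $k$th moment of the left-hand side is $O_k(p^{k/2})$.

If the additive and multiplicative structures of $\F_p$ are interchanged, one is led to the powers of a primitive root $g$.
Write $e(t)=e^{2\pi it}$, let $\{t\}$ be the fractional part, and put
\begin{align*}
M(g)&=\max_{a\in\F_p^*}\ \max_{0\le N\le p-1}\Bigl|\sum_{j=0}^{N-1}e(ag^j/p)\Bigr|,\\
D(g)&=\sup_{0\le x\le1}\ \max_{0\le N\le p-1}\bigl|\#\bigl\{0\le j<N \bigm| \{g^j/p\}<x\bigr\}-Nx\bigr|.
\end{align*}
The second quantity is the discrepancy of the graph of the discrete logarithm.
It also measures the uniformity of the linear congruential generator with multiplier $g$ over all parts of its period.
The classical estimates
$$M(g)\ll\sqrt p\,\log p,\qquad D(g)\ll\sqrt p\,\log^2p$$
go back to Korobov \cite{korobov} and Niederreiter \cite{nied} (see also \cite{niedsurvey}, and Cooper \cite{cooper} for the point of view of quasirandom permutations).
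Both quantities are easily seen to be $\gg\sqrt p$, so the problem is whether the logarithms are really there.
Short sums have since been estimated by Bourgain \cite{bourgain}, Konyagin--Shparlinski \cite{ks} and others.
For the maximum over all lengths, however, we know of no earlier improvement of the orders above, even along a single infinite sequence of pairs $(p,g)$.

In this paper, we solve the problem for a typical primitive root.
We prove that for every $k>0$, the averages
$$\frac1{\varphi(p-1)}\sum_g\Bigl(\frac{D(g)}{\sqrt p}\Bigr)^k,\qquad
\frac1{\varphi(p-1)}\sum_g\Bigl(\frac{M(g)}{\sqrt p}\Bigr)^k$$
over the primitive roots have finite positive limits as $p\to\infty$ (Theorem \ref{moments}).
No condition is imposed on the factorization of $p-1$.
In fact, the whole discrepancy function converges in law, for the uniform norm, to an explicit random Fourier series in two variables (Theorem \ref{limit}).
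In the other direction, we prove that
$$\max_gM(g)\gg\sqrt p\,\log\log p,\qquad \max_gD(g)\gg\sqrt p\,(\log\log p)^2,$$
the first for all large $p$ and the second for almost all $p$ (Theorem \ref{large}).
Thus neither bound $O(\sqrt p)$ holds for all $g$.
We do not determine the true order of these two maxima.

Our limit theorem is modelled on those of Kowalski--Sawin \cite{kowsaw} for Kloosterman sums, and of Bober--Goldmakher--Granville--Koukoulopoulos \cite{bggk} and Hussain \cite{hussain} for character sums.
As in \cite{mv} and \cite{bggk}, we bound the tail of a Fourier series by moments of its pieces.
Here the Fourier coefficients involve the Gauss sums of the powers $\chi^b$ of one character.
When $\chi$ runs over all characters and the exponents $b$ are fixed, the distribution of these sums is known by Katz \cite{gkm} and Rojas-Le\'on \cite{rl}.
We need $\chi$ to be a generator, and $b$ to be almost as large as $\sqrt p$.
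This is possible because the Davenport--Hasse multiplication formula turns the moments into hypergeometric sums whose rank is only linear in the exponents.
The frequencies that remain correspond to sums of length about $\sqrt p$, where Bourgain's estimate applies.

Section 2 fixes the notation and introduces the random series.
Section 3 estimates averages of products of Gauss sums.
In Section 4 we show that the high frequencies are negligible in the uniform norm.
The limit theorems are deduced in Section 5, and Section 6 treats large values.

\section{Definitions}

In what follows, $p$ is a sufficiently large prime, $n=p-1$, and $\Av$ denotes the average over the $\varphi(n)$ primitive roots $g$ modulo $p$.
The letter $\ell$ always denotes a prime, and $\|\cdot\|_\infty$ is the supremum norm.
Implied constants are absolute unless a dependence is shown by a subscript.

\subsection{Gauss sums}

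For a character $\nu$ of $\F_p^*$, define the normalized Gauss sum by
$$\e(\nu)=\frac1{\sqrt p}\sum_{t\in\F_p^*}\nu(t)e(t/p).$$
Then $\ol{\e(\nu)}=\nu(-1)\e(\ol\nu)$, and $|\e(\nu)|=1$ unless $\nu$ is trivial.

To a primitive root $g$ we attach the character $\chi=\chi_g$ with $\chi(g)=e(1/n)$.
This is a bijection from the primitive roots to the generators of the character group.
Note that $\chi(-1)=-1$.

\begin{dfn}
For $0\le j<n$, put $u_j=\{g^j/p\}$ and $v_j=j/n$. For integers $a$, $b$, put
$$Z_g(a,b)=\frac1{\sqrt p}\sum_{j=0}^{n-1}e(au_j+bv_j).$$
\end{dfn}

Since $e(bv_j)=\chi^b(g^j)$, we have for $p\nmid a$
\begin{equation}\label{Z}
Z_g(a,b)=\chi(a)^{-b}\,\e(\chi^b),
\end{equation}
and
\begin{equation}\label{sym}
Z_g(-a,b)=(-1)^bZ_g(a,b),\qquad Z_g(-a,-b)=\ol{Z_g(a,b)}.
\end{equation}

\subsection{Paths and discrepancy functions}

Let $s(t)=\{t\}-\frac12$. For $x\in[0,1]$, put
$$I_x(t)=s(t-x)-s(t).$$
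This function equals $1-x$ if $\{t\}<x$, and $-x$ otherwise. Its Fourier series is
$$\sum_{m\ne0}c_m(x)e(mt),\qquad c_m(x)=\frac{1-e(-mx)}{2\pi im}.$$

\begin{dfn}
For $x,y\in[0,1]$, define the {\em path} and the {\em discrepancy function} of $g$ by
$$K_g(y)=\frac1{\sqrt p}\sum_{j=0}^{n-1}e(u_j)I_y(v_j),\qquad
\Delta_g(x,y)=\frac1{\sqrt p}\sum_{j=0}^{n-1}I_x(u_j)I_y(v_j).$$
We write $\diam K_g=\sup_{y,y'}|K_g(y)-K_g(y')|$.
As $K_g(0)=0$, this lies between $\|K_g\|_\infty$ and $2\|K_g\|_\infty$.
\end{dfn}

\begin{lem}\label{basic}\
\begin{enumerate}
\item We have
$$M(g)=\sqrt p\,\diam K_g+O(1),\qquad D(g)=\sqrt p\,\|\Delta_g\|_\infty+O(1).$$
\item For non-zero integers $a$, $b$,
\begin{align*}
\int_0^1K_g(y)e(by)\,dy&=-\frac{Z_g(1,b)}{2\pi ib},\\
\int_0^1\!\!\int_0^1\Delta_g(x,y)e(ax+by)\,dx\,dy&=-\frac{Z_g(a,b)}{4\pi^2ab}.
\end{align*}
In particular, $M(g)\gg\sqrt p$ and $D(g)\gg\sqrt p$ for every $g$.
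\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $S(N)=\sum_{0\le j<N}e(g^j/p)$.
We have $S(n)=-1$ and $|\sum_{j<n}I_x(u_j)|\le1$. Hence, with $N=\lceil yn\rceil$,
$$\sqrt p\,K_g(y)=S(N)+O(1),\qquad \sqrt p\,\Delta_g(x,y)=\sum_{j<N}I_x(u_j)+O(1).$$
This gives the formula for $D(g)$.
If $a=g^i$, the sum in the definition of $M(g)$ is $S(i+N)-S(i)$.
Since $S(N+n)=S(N)-1$, the formula for $M(g)$ follows.

(2) This follows from $\int_0^1I_x(t)e(mx)\,dx=-e(mt)/(2\pi im)$ for $m\neq0$.
For the last assertion, take $a=b=1$ and note that $|Z_g(1,1)|=1$.
\end{proof}

For a power of two $H\ge1$, define the partial sums
\begin{equation}\label{partial}
\begin{split}
K_g^H(y)&=\sum_{0<|b|<H}c_b(y)Z_g(1,b),\\
\Delta_g^H(x,y)&=\sum_{0<|a|,|b|<H}c_a(x)c_b(y)Z_g(a,b).
\end{split}
\end{equation}

\subsection{Random Fourier series}

Let $\e_b$ ($b\ge1$) and $X(\ell)$ ($\ell$ prime) be independent random variables, uniformly distributed on the unit circle.
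Their expectation is denoted by $\Ex$.
Put $\e_{-b}=(-1)^b\ol{\e_b}$, and extend $X$ to a character of $\Q^*$ with $X(-1)=-1$.

\begin{dfn}\label{model}
For non-zero integers $a$, $b$, put
$$Z(a,b)=X(a)^{-b}\e_b.$$
Define $K^H$ and $\Delta^H$ by \eqref{partial} with $Z$ in place of $Z_g$, and put
$$K=\lim_{i\to\infty}K^{2^i},\qquad \Delta=\lim_{i\to\infty}\Delta^{2^i}.$$
\end{dfn}

The variables $Z(a,b)$ satisfy \eqref{sym}.
We will see in Proposition \ref{tail} that, almost surely, both limits exist uniformly. Thus $K$ and $\Delta$ are random continuous functions.

\section{Averages of products of Gauss sums}

\subsection{Hypergeometric sums}

We first recall what we need about the hypergeometric complexes of Katz \cite[8.2]{esde}.
Let $\psi(t)=e(t/p)$, and work on $\mathbb G_m$ over $\ol{\F}_p$.
Let $\boldsymbol\alpha$, $\boldsymbol\beta$ be multisets of multiplicative characters of a finite extension of $\F_p$, of sizes $r$, $s$.
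The complex $\Hyp(\boldsymbol\alpha;\boldsymbol\beta)$ is the multiplicative convolution, with compact supports, of the objects
$\mathcal L_{\psi(t)}\otimes\mathcal L_{\alpha(t)}[1]$ for $\alpha\in\boldsymbol\alpha$ and
$\mathcal L_{\psi(-1/t)}\otimes\mathcal L_{\beta(t)}[1]$ for $\beta\in\boldsymbol\beta$.
It has the following properties.

\begin{enumerate}
\item[(H1)] If $\boldsymbol\alpha$, $\boldsymbol\beta$ are disjoint and not both empty, then $\Hyp(\boldsymbol\alpha;\boldsymbol\beta)=\mathcal H[1]$ for a sheaf $\mathcal H$ whose stalks have dimension at most $\max(r,s)$ \cite[Theorem 8.4.2]{esde}.
\item[(H2)] If one character $\rho$ is added to both $\boldsymbol\alpha$ and $\boldsymbol\beta$, the new complex is an extension of $\Hyp(\boldsymbol\alpha;\boldsymbol\beta)$ by $\mathcal L_\rho[1]$ \cite[Theorem 8.4.7]{esde}.
\item[(H3)] If $b>0$ is prime to $p$, the direct image of $\mathcal L_\psi[1]$ under $t\mapsto t^b$ is a multiplicative translate of $\Hyp(\{\rho\mid\rho^b=1\};\emptyset)$, with all $b$ characters present \cite[Proposition 5.6.2]{gkm}.
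\end{enumerate}

The last property is the geometric form of the Davenport--Hasse multiplication formula.

\begin{dfn}
A list $(b_1,\dots,b_m)$ of non-zero integers is {\em paired} if each integer $c$ occurs in it as often as $-c$.
\end{dfn}

\begin{ppn}\label{hyp}
Suppose that $b_1,\dots,b_m$ are prime to $p$ and not paired. Then for any $\lambda\in\F_p^*$,
$$\Bigl|\frac1n\sum_\nu\nu(\lambda)\prod_{i=1}^m\e(\nu^{b_i})\Bigr|\le\frac{|b_1|+\dots+|b_m|}{\sqrt p},$$
where $\nu$ runs over all characters of $\F_p^*$.
\end{ppn}

\begin{proof}
Let $\pi\colon\mathbb G_m^m\to\mathbb G_m$ be the map $(t_i)\mapsto\prod t_i^{b_i}$, and put $V=\pi^{-1}(\lambda^{-1})$.
By orthogonality, the average in question is
\begin{equation}\label{fibre}
p^{-m/2}\sum_{t\in V(\F_p)}\psi(t_1+\dots+t_m).
\end{equation}
Put $\mathcal L=\mathcal L_{\psi(t_1+\dots+t_m)}$ and $C=R\pi_!\mathcal L[m]$.
Then $C$ is the convolution of the direct images of $\mathcal L_\psi[1]$ under the maps $t\mapsto t^{b_i}$.
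Apply (H3), composed with the inversion when $b_i<0$.
Over $\ol{\F}_p$, we find that $C$ is a translate of $\Hyp(\boldsymbol\alpha;\boldsymbol\beta)$, where
$$\boldsymbol\alpha=\coprod_{b_i>0}\{\rho\mid\rho^{b_i}=1\},\qquad
\boldsymbol\beta=\coprod_{b_i<0}\{\rho\mid\rho^{b_i}=1\}.$$
Their sizes $r$, $s$ satisfy $r+s=\sum|b_i|$.

Let $c>0$ be the largest integer such that $c$ and $-c$ occur with different multiplicities among the $b_i$.
A character of exact order $c$ has different multiplicities in $\boldsymbol\alpha$ and $\boldsymbol\beta$.
Hence, after the common characters are cancelled, the two multisets are not both empty.
By (H1) and (H2), each stalk of $C$ is concentrated in degree $-1$ and has dimension at most $\max(r,s)$.

Therefore $H_c^i(V_{\ol{\F}_p},\mathcal L)$ vanishes for $i\ne m-1$, and has dimension at most $\sum|b_i|$ for $i=m-1$.
By Deligne \cite[Th\'eor\`eme 3.3.1]{deligne}, the eigenvalues of Frobenius on this group have absolute value at most $p^{(m-1)/2}$.
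The trace formula applied to \eqref{fibre} gives the result.
\end{proof}

\subsection{Averages over primitive roots}

Let $\tau$ be the divisor function and $\mu$ the M\"obius function, and put
$$\kappa_p=\frac{n\,\tau(n)}{\varphi(n)\sqrt p}=p^{-1/2+o(1)}.$$

\begin{ppn}\label{prim}
Let $\lambda\in\F_p^*$.
\begin{enumerate}
\item If $b_1,\dots,b_m$ are prime to $p$ and not paired, then
$$\Bigl|\Av\,\chi(\lambda)\prod_{i=1}^m\e(\chi^{b_i})\Bigr|\le\kappa_p\sum_{i=1}^m|b_i|.$$
\item If $\lambda$ has order $t$, then $\Av\,\chi(\lambda)=\mu(t)/\varphi(t)$.
\end{enumerate}
\end{ppn}

\begin{proof}
(1) The character group is cyclic of order $n$. Hence for any function $f$ on it,
$$\sum_gf(\chi_g)=\sum_{d\mid n}\frac{\mu(d)}d\sum_\nu f(\nu^d).$$
The integers $db_i$ are prime to $p$ and not paired.
By Proposition \ref{hyp}, each $d$ contributes at most $n\,p^{-1/2}\sum|b_i|$ in absolute value.

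(2) The value $\chi(\lambda)$ is uniformly distributed over the primitive $t$th roots of unity.
\end{proof}

We will use (2) together with the following remark.
Let $u\ne v$ be positive integers prime to $p$, and let $t$ be the order of $u/v$ modulo $p$.
Then $p$ divides the non-zero integer $u^t-v^t$, so that
\begin{equation}\label{order}
t\ge\frac{\log p}{\log\max(u,v)}.
\end{equation}

\begin{cor}\label{finite}
Fix $H$. As $p\to\infty$, the vector formed by the $\e(\chi^b)$ for $0<b<H$ and the $\chi(\ell)$ for $\ell<H$ converges in law to the vector formed by the corresponding $\e_b$ and $X(\ell)$.
\end{cor}

\begin{proof}
By Weyl's criterion, it suffices to show that each non-constant Laurent monomial in these coordinates has average $o(1)$.
Note that $\e(\chi^b)^{-1}=(-1)^b\e(\chi^{-b})$.
If some Gauss sum has a non-zero exponent, apply Proposition \ref{prim} (1).
Otherwise, apply Proposition \ref{prim} (2) and \eqref{order}.
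\end{proof}

\section{Approximation by trigonometric polynomials}

\subsection{Truncation}

Recall Bourgain's estimate \cite[Theorem 2]{bourgain}.
For each $\epsilon>0$ there is $\delta>0$ such that, for large $p$, if $\theta\in\F_p^*$ has order greater than $p^\epsilon$ and $N>p^\epsilon$, then
$$\Bigl|\sum_{j=1}^Ne(a\theta^j/p)\Bigr|\le p^{-\delta}N\qquad(a\in\F_p^*).$$
Take $\epsilon=1/4$, and use the trivial bound for shorter sums.
We obtain an absolute constant $\eta\in(0,1/4]$ such that
\begin{equation}\label{short}
\sum_{j\in J}e(ag^j/p)\ll p^{1/2-\eta}
\end{equation}
for all $g$, all $a\in\F_p^*$ and all sets $J$ of at most $2\sqrt p$ consecutive integers.

Let $A_0$, $B_0$ be the powers of two with
$$\tfrac12p<A_0\le p,\qquad \tfrac12p^{(1-\eta)/2}<B_0\le p^{(1-\eta)/2}.$$
Since $p$ is large, we have
\begin{equation}\label{B0}
B_0\kappa_p\le p^{-\eta/3}.
\end{equation}

\begin{ppn}\label{trunc}
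Uniformly in $g$, $x$ and $y$,
\begin{align*}
K_g(y)&=\sum_{0<|b|<B_0}c_b(y)Z_g(1,b)+O(p^{-\eta/3}),\\
\Delta_g(x,y)&=\sum_{0<|a|<A_0}\ \sum_{0<|b|<B_0}c_a(x)c_b(y)Z_g(a,b)+O(p^{-\eta/3}).
\end{align*}
\end{ppn}

\begin{proof}
For $H\ge2$, put
$$r_H(t)=s(t)+\sum_{0<|m|<H}\frac{e(mt)}{2\pi im}.$$
Then $I_x(t)-\sum_{0<|m|<H}c_m(x)e(mt)=r_H(t-x)-r_H(t)$.
If $\|t\|$ denotes the distance to the nearest integer, we have the standard bound
\begin{equation}\label{r}
r_H(t)\ll\min\bigl(1,(H\|t\|)^{-1}\bigr).
\end{equation}
Away from the integers, the derivative of $r_H$ is the Dirichlet kernel.
Hence the variation of $r_H$ over a period is $O(\log H)$.

Let $p\nmid a$, and consider $\sum_je(au_j)r_{B_0}(v_j-y)$.
Cut the range of $j$ into blocks of $\lceil\sqrt p\,\rceil$ consecutive integers, the last one possibly shorter.
By partial summation and \eqref{short}, a block contributes at most $O(p^{1/2-\eta})$ times the sum of the supremum norm and the variation of $r_{B_0}(v_j-y)$ on that block.
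The variations add up to $O(\log p)$.
By \eqref{r}, the supremum norms add up to
$$\ll1+\sum_{1\le i\le\sqrt p}\frac{\sqrt p}{B_0\,i}\ll p^{\eta/2}\log p.$$
Therefore
\begin{equation}\label{row}
\frac1{\sqrt p}\sum_je(au_j)I_y(v_j)=\sum_{0<|b|<B_0}c_b(y)Z_g(a,b)+O(p^{-\eta/2}\log p).
\end{equation}
The case $a=1$ is the first formula.

The $u_j$ are distinct multiples of $1/p$, so \eqref{r} gives $\sum_j|r_{A_0}(u_j-x)|\ll\log p$. Hence
$$\Delta_g(x,y)=\sum_{0<|a|<A_0}c_a(x)\,\frac1{\sqrt p}\sum_je(au_j)I_y(v_j)+O(p^{-1/2}\log p).$$
Inserting \eqref{row} and using $\sum_a|c_a(x)|\ll\log p$, we obtain the second formula.
\end{proof}

\subsection{Dyadic blocks}

In this subsection, $A$ and $B$ are powers of two with $1\le A<A_0$ and $1\le B<B_0$.
We write $a\sim A$ for $A\le a<2A$. Put
$$T_{A,B}(x,y)=\sum_{a\sim A}\sum_{b\sim B}\frac{Z_g(a,b)}{ab}\,e(ax+by).$$
By \eqref{Z}, we have
\begin{equation}\label{TU}
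T_{A,B}(x,y)=\sum_{b\sim B}\frac{\e(\chi^b)}b\,U(\chi^b;x)\,e(by),\qquad
U(\nu;x):=\sum_{a\sim A}\frac{\ol\nu(a)}a\,e(ax).
\end{equation}
Note that $|U(\nu;x)|\le1$.

\begin{lem}\label{fourth}
For $b\sim B$,
$$\Av\int_0^1|U(\chi^b;x)|^4\,dx\ll(B/A)^{3/2}.$$
\end{lem}

\begin{proof}
For any character $\nu$,
\begin{equation}\label{U4}
\int_0^1|U(\nu;x)|^4\,dx=\sum_{\substack{a_1,\dots,a_4\sim A\\a_1+a_2=a_3+a_4}}\frac{\nu(a_3a_4/a_1a_2)}{a_1a_2a_3a_4}.
\end{equation}
The $a_i$ lie between $1$ and $p-1$, and two elements of $\F_p$ are determined up to order by their sum and product.
Hence a term has $a_1a_2\equiv a_3a_4\pmod p$ only if $\{a_1,a_2\}=\{a_3,a_4\}$.
These terms contribute at most $2A^{-2}$.

First, suppose that $AB\ge(\log\log p)^2$.
The fibres of $\nu\mapsto\nu^b$ have at most $2B$ elements.
By positivity and orthogonality, the average is at most
$$\frac{2B}{\varphi(n)}\sum_\nu\int_0^1|U(\nu;x)|^4\,dx\le\frac{4n}{\varphi(n)}\frac B{A^2}\ll\frac{B\log\log p}{A^2}\le(B/A)^{3/2}.$$

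Next, suppose that $AB<(\log\log p)^2$.
In each of the other terms of \eqref{U4}, we have $a_1a_2\ne a_3a_4$.
By \eqref{order}, the order of $(a_3a_4/a_1a_2)^b$ modulo $p$ is at least
$$\frac{\log p}{2B\log(4A^2)}\ge(\log p)^{1/2}.$$
By Proposition \ref{prim} (2) and the bound $\varphi(t)\gg t^{1/2}$, these terms contribute $O((\log p)^{-1/4})$ to the average.
This is $O(A^{-2})$, and the lemma follows.
\end{proof}

\begin{ppn}\label{block}
For any integer $k\ge2$,
$$\Av\|T_{A,B}\|_\infty^{2k}\ll k^2\,k!\,A^{-1/2}B^{5/2-k}+k^3p^{-\eta/3}.$$
\end{ppn}

\begin{proof}
Write $T=T_{A,B}$.
The polynomial $T^k$ has at most $k^2AB$ frequencies.
By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{nik}
\|T\|_\infty^{2k}\le k^2AB\int_0^1\!\!\int_0^1|T|^{2k}\,dx\,dy.
\end{equation}
The integral is the sum of
$$\prod_{i=1}^k\frac{Z_g(a_i,b_i)\,Z_g(-a_i',-b_i')}{a_ib_ia_i'b_i'}$$
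over all $a_i,a_i'\sim A$ and $b_i,b_i'\sim B$ such that $\sum a_i=\sum a_i'$ and $\sum b_i=\sum b_i'$.

Consider first the terms in which $(b_i')$ is not a permutation of $(b_i)$.
By \eqref{Z}, the numerator has the form $\chi(\lambda)\prod_i\e(\chi^{b_i})\e(\chi^{-b_i'})$, where $\lambda\in\F_p^*$ does not depend on $g$.
The exponents are not paired, so by Proposition \ref{prim} (1) its average has absolute value at most $4kB\kappa_p$.
There are at most $(AB)^{2k-1}$ terms, and each denominator is at least $(AB)^{2k}$.
By \eqref{B0}, these terms contribute at most $4kp^{-\eta/3}/(AB)$ to the average of the integral.

By \eqref{TU}, the sum of the remaining terms is non-negative and at most
$$k!\int_0^1\Bigl(\sum_{b\sim B}\frac{|U(\chi^b;x)|^2}{b^2}\Bigr)^kdx
\le\frac{k!}{B^k}\cdot\frac1B\sum_{b\sim B}\int_0^1|U(\chi^b;x)|^4\,dx.$$
Here we used Jensen's inequality and $|U|\le1$.
By Lemma \ref{fourth}, its average is $O(k!\,A^{-3/2}B^{3/2-k})$.
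Now the result follows from \eqref{nik}.
\end{proof}

\begin{ppn}\label{tail}
Let $k\ge3$ be an integer and $H\ge1$ a power of two.
\begin{enumerate}
\item If $H\le B_0$, then
$$\Bigl(\Av\bigl(\|K_g-K_g^H\|_\infty+\|\Delta_g-\Delta_g^H\|_\infty\bigr)^{2k}\Bigr)^{1/2k}\ll_kH^{-1/(4k)}+p^{-\eta/(7k)}.$$
\item Almost surely, the limits in Definition \ref{model} exist uniformly. Moreover,
$$\Bigl(\Ex\bigl(\|K-K^H\|_\infty+\|\Delta-\Delta^H\|_\infty\bigr)^{2k}\Bigr)^{1/2k}\ll_kH^{-1/(4k)}.$$
\end{enumerate}
\end{ppn}

\begin{proof}
(1) In the double sum of Proposition \ref{trunc}, take the part with $|a|\sim A$ and $|b|\sim B$.
Separate the four choices of signs, and expand the numerator of $c_a(x)c_b(y)$ into four terms.
By \eqref{sym}, each of the sixteen resulting sums is $\pm(4\pi^2)^{-1}$ times a value of $T_{A,B}$ or of its complex conjugate.
Hence this part is bounded by $\|T_{A,B}\|_\infty$.
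In the same way, the part of the sum for $K_g$ with $|b|\sim B$ is bounded by $\|T_{1,B}\|_\infty$.
Therefore
\begin{equation}\label{dyadic}
\begin{split}
\|K_g-K_g^H\|_\infty&\le\sum_{B\ge H}\|T_{1,B}\|_\infty+O(p^{-\eta/3}),\\
\|\Delta_g-\Delta_g^H\|_\infty&\le\sum_{\max(A,B)\ge H}\|T_{A,B}\|_\infty+O(p^{-\eta/3}).
\end{split}
\end{equation}
Since $k\ge3$, Proposition \ref{block} gives
$$\bigl(\Av\|T_{A,B}\|_\infty^{2k}\bigr)^{1/2k}\ll_k(AB)^{-1/(4k)}+p^{-\eta/(6k)}.$$
There are $O(\log^2p)$ blocks, and the assertion follows from Minkowski's inequality.

(2) Define $T_{A,B}$ with $Z$ in place of $Z_g$, now for all powers of two $A$, $B$.
In the proof of Proposition \ref{block}, the terms in which $(b_i')$ is not a permutation of $(b_i)$ have expectation zero.
In \eqref{U4} with $\nu=X^b$, so do the terms with $\{a_1,a_2\}\ne\{a_3,a_4\}$.
Hence $\Ex\|T_{A,B}\|_\infty^{2k}\ll_k(AB)^{-1/2}$.
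In particular, $\sum_{A,B}\|T_{A,B}\|_\infty$ is finite almost surely, and we conclude as in (1).
\end{proof}

\section{Limit theorems}

Recall that the normalized partial sums of Kloosterman sums and of Dirichlet characters have random Fourier series as their limit laws (\cite{kowsaw}, \cite{hussain}).
For the powers of a primitive root, we obtain the following.
Let $\mathcal B$ be the Banach space of pairs of bounded functions on $[0,1]$ and on $[0,1]^2$, normed by the sum of the two supremum norms.

\begin{thm}\label{limit}
As $p\to\infty$, the pair $(K_g,\Delta_g)$ converges in law to $(K,\Delta)$.
That is, for any bounded Lipschitz function $\Phi$ on $\mathcal B$,
$$\lim_{p\to\infty}\Av\,\Phi(K_g,\Delta_g)=\Ex\,\Phi(K,\Delta).$$
\end{thm}

\begin{proof}
Fix a power of two $H$.
By \eqref{Z} and \eqref{sym}, the pair $(K_g^H,\Delta_g^H)$ is a continuous function of the vector in Corollary \ref{finite}.
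The pair $(K^H,\Delta^H)$ is the same function of the limit vector. Hence
$$\lim_{p\to\infty}\Av\,\Phi(K_g^H,\Delta_g^H)=\Ex\,\Phi(K^H,\Delta^H).$$
By Proposition \ref{tail} with $k=3$,
$$\limsup_{p\to\infty}\bigl|\Av\,\Phi(K_g,\Delta_g)-\Ex\,\Phi(K,\Delta)\bigr|\ll_\Phi H^{-1/12}.$$
It remains to let $H\to\infty$.
\end{proof}

The next theorem corresponds to the moment bound of Montgomery--Vaughan \cite{mv}.

\begin{thm}\label{moments}
For any real $k>0$,
$$\lim_{p\to\infty}\Av\Bigl(\frac{D(g)}{\sqrt p}\Bigr)^k=\Ex\,\|\Delta\|_\infty^k,\qquad
\lim_{p\to\infty}\Av\Bigl(\frac{M(g)}{\sqrt p}\Bigr)^k=\Ex\,(\diam K)^k,$$
and both limits are finite and positive.
\end{thm}

\begin{proof}
The supremum norm and the diameter are Lipschitz functions on $\mathcal B$.
By Theorem \ref{limit} and Lemma \ref{basic} (1), the variables $D(g)/\sqrt p$ and $M(g)/\sqrt p$ converge in law to $\|\Delta\|_\infty$ and $\diam K$.
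For $H=1$, the sums \eqref{partial} are empty.
Hence Proposition \ref{tail} shows that every moment of these variables is bounded independently of $p$.
Their $k$th powers are therefore uniformly integrable, and the moments converge.
The limits are positive by Lemma \ref{basic} (2).
\end{proof}

For $1\le t\le p-1$, let $\ind_gt\in\{0,\dots,p-2\}$ denote the discrete logarithm.

\begin{cor}
Let $k>0$ and $\omega\ge1$. Apart from a proportion $O_k(\omega^{-k})$ of the primitive roots, we have
$$\sqrt p\ll M(g)\le\omega\sqrt p,\qquad \sqrt p\ll D(g)\le\omega\sqrt p.$$
For such $g$, and for all sets of consecutive integers $I\subset[1,p-1]$ and $J\subset[0,p-2]$,
$$\Bigl|\#\{t\in I\mid\ind_gt\in J\}-\frac{\#I\cdot\#J}p\Bigr|\le4\omega\sqrt p.$$
\end{cor}

\begin{proof}
Apply Markov's inequality to Theorem \ref{moments}, and use Lemma \ref{basic} (2).
The difference in the last formula is an alternating sum of four of the differences occurring in the definition of $D(g)$.
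\end{proof}

\begin{rmk}
Taking $\omega$ to be a large constant, we see that every prime has a primitive root with $M(g)$ and $D(g)$ both $O(\sqrt p)$.
Replacing the sequence $g^j$ by $ag^j$ only shifts the index, and increases the discrepancy to at most $2D(g)+O(1)$.
Hence the bounds hold for all seeds of the generator simultaneously.
\end{rmk}

\section{Large values}

Recall that Paley's large character sums \cite{paley} come from characters whose first Fourier coefficients all point in the same direction.
Here the coefficients can be aligned in each of the two variables.

\begin{thm}\label{large}\
\begin{enumerate}
\item Every large prime $p$ has a primitive root $g$ with
$$M(g)\gg\sqrt p\,\log\log p.$$
\item Let $Y$ be large. With at most $Y^{2/3+o(1)}$ exceptions, every prime $p\in(Y/2,Y]$ has a primitive root $g$ with
$$D(g)\gg\sqrt p\,(\log\log p)^2.$$
\end{enumerate}
\end{thm}

\begin{proof}
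We average against a non-negative weight, in the manner of Riesz products and of the resonance method \cite{sound}.
Let $p\in(Y/2,Y]$, and put $H=\lfloor\sqrt{\log Y}\rfloor$ and $w_m=1-|m|/H$.
For a positive integer $N$, let
$$F_N(t)=\sum_{|m|<N}\Bigl(1-\frac{|m|}N\Bigr)e(mt)\ge0$$
be the Fej\'er kernel. Put
$$L_1=\sum_{\substack{0<b<H\\b\text{ odd}}}\frac{w_b}b\Re Z_g(1,b),\qquad
L_2=\sum_{0<a<H}\ \sum_{\substack{0<b<H\\b\text{ odd}}}\frac{w_aw_b}{ab}\Re Z_g(a,b).$$
By Lemma \ref{basic} (2) and \eqref{sym},
\begin{align*}
\Im\int_0^1K_g(y)(F_H(y)-1)\,dy&=\frac{L_1}\pi,\\
\int_0^1\!\!\int_0^1\Delta_g(x,y)(F_H(x)-1)(F_H(y)-1)\,dx\,dy&=-\frac{L_2}{\pi^2}.
\end{align*}
Since $\int_0^1|F_H-1|\le2$, we have $\|K_g\|_\infty\gg|L_1|$ and $\|\Delta_g\|_\infty\gg|L_2|$.
By Lemma \ref{basic} (1), it suffices to find $g$ with $L_1\gg\log H$ for (1), and with $L_2\gg\log^2H$ for (2).

(1) Put
$$W_1=\prod_{0<b<H}\bigl(1+\Re\e(\chi^b)\bigr)\ge0.$$
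Expand $W_1$ and $W_1L_1$ as Laurent polynomials in the $\e(\chi^b)$, $0<b<H$.
All exponents have absolute value at most $2$, and the absolute values of the coefficients add up to at most $2^HH=Y^{o(1)}$.
By Proposition \ref{prim} (1), each non-constant monomial has average $O(H^2\kappa_p)$.
Computing the constant terms, we obtain
$$\Av W_1=1+o(1),\qquad \Av W_1L_1=\frac12\sum_{\substack{0<b<H\\b\text{ odd}}}\frac{w_b}b+o(1)\gg\log H.$$
Hence $L_1\gg\log H$ for some $g$.

(2) Put $N=2H^2$, and let $\Lambda$ be the set of rational numbers $\prod_{\ell<H}\ell^{k_\ell}\ne1$ with all $|k_\ell|\le2N$.
Then $\#\Lambda=Y^{o(1)}$.
Call $p$ exceptional if some $\lambda\in\Lambda$ has order at most $Y^{1/3}$ modulo $p$.
We count such primes by the usual argument (cf.\ \cite{em}).
For given $\lambda$ and $t$, the numerator of $\lambda^t-1$ has $O(tNH\log H)$ prime factors.
Summing over $\lambda\in\Lambda$ and $t\le Y^{1/3}$, we find at most $Y^{2/3+o(1)}$ exceptional primes.

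Suppose that $p$ is not exceptional. Write $\chi(\ell)=e(\theta_\ell)$, and put
$$W_2=W_1\prod_{\ell<H}F_N(\theta_\ell)\ge0.$$
Using \eqref{Z}, expand $W_2$ and $W_2L_2$ as Laurent polynomials in the $\e(\chi^b)$ and the $\chi(\ell)$.
The exponent of each $\chi(\ell)$ has absolute value at most $N+H\log_2H\le2N$.
The absolute values of the coefficients add up to at most $(2N)^HH^2=Y^{o(1)}$.
By Proposition \ref{prim}, each non-constant monomial has average $O(Y^{-1/4})$.

The constant term of $W_2$ is $1$.
For $0<a,b<H$ with $a=\prod\ell^{m_\ell}$, the constant term of $W_2\Re Z_g(a,b)$ is
$$\frac12\prod_\ell\Bigl(1-\frac{b\,m_\ell}N\Bigr)\ge\frac12\Bigl(1-\frac{H\log_2H}N\Bigr)\ge\frac14.$$
Therefore $\Av W_2=1+o(1)$ and $\Av W_2L_2\gg\log^2H$, so that $L_2\gg\log^2H$ for some $g$.
\end{proof}

The order of magnitude in (1) is exceeded by very few primitive roots, if any.

\begin{ppn}
There are constants $c,C>0$ such that
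$$M(g)\le C\sqrt p\,\log\log p$$
for all but a proportion $p^{-c/\log\log p}$ of the primitive roots.
\end{ppn}

\begin{proof}
Put $k=\lfloor\eta\log p/(6\log\log p)\rfloor$, so that $p^{-\eta/(6k)}\le1/\log p$. We may assume that $k\ge5$.
Let $H$ be the power of two with $k^2\le H<2k^2$.
The implied constant in Proposition \ref{block} is absolute, so
$$\bigl(\Av\|T_{1,B}\|_\infty^{2k}\bigr)^{1/2k}\ll\sqrt k\,B^{-1/4}+\frac1{\log p}.$$
The sum of the right-hand side over the powers of two with $H\le B<B_0$ is $O(1)$.
Trivially, $\|K_g^H\|_\infty\ll\log H$.
By \eqref{dyadic} and Lemma \ref{basic} (1), it follows that
$$\bigl(\Av M(g)^{2k}\bigr)^{1/2k}\ll\sqrt p\,\log\log p.$$
By Markov's inequality, the stated bound with $C$ large fails for a proportion at most $\exp(-2k)$ of the $g$.
\end{proof}

\begin{rmk}
It is natural to expect that both lower bounds of Theorem \ref{large} give the true order of the maximum over $g$.
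Our method averages over $g$, and does not improve the bounds of Korobov and Niederreiter for an individual primitive root.
\end{rmk}

\end{document}
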